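\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cfree}{$\{C_3,C_5,\ldots,C_{2\ell-1}\}$-free}
\newcommand{\GG}{\mathcal{G}_\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The structure of graphs of given odd girth\\ above the homomorphism threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every $\ell\ge3$ we classify the maximal \cfree{} graphs with $n$ vertices and minimum degree larger than $n/(2\ell-1)$. Each is a blow-up of a generalised Andr\'asfai graph, of one of an explicit set of subdivisions of $K_4$, or of one of an explicit set of even cycles with subdivided diagonals, and every graph on this list occurs. The case $\ell=3$ is a theorem of Letzter and Snyder. It follows that all these graphs are $3$-colourable, which answers a question of the same authors for every $\ell$. We also find the exact minimum degree that forces a homomorphism to a generalised Andr\'asfai graph.
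\end{abstract}

\section{Introduction}

A graph with no short odd cycles and large minimum degree has a simple structure, and this paper is about describing that structure exactly. The first result of this kind is due to Andr\'asfai, Erd\H{o}s and S\'os \cite{aes}: a \cfree{} graph $G$ on $n$ vertices with $\delta(G)>\frac{2n}{2\ell+1}$ is bipartite. Below this degree the \emph{generalised Andr\'asfai graphs} appear. For $k\ge1$, the graph $F_k^\ell$ has vertex set $\ZZ_N$, where $N=(2\ell-1)(k-1)+2$, and two vertices are adjacent if they differ by $1+t(2\ell-1)$ for some $0\le t\le k-1$. Thus $F_1^\ell$ is an edge, $F_2^\ell$ is $C_{2\ell+1}$ and $F_3^\ell$ is the M\"obius ladder on $4\ell$ vertices. The ratio of degree to order in $F_k^\ell$ decreases to $\frac1{2\ell-1}$ as $k$ grows.

The whole range $\delta(G)>\frac{n}{2\ell-1}$ is understood for two values of $\ell$. For $\ell=2$, Brandt and Thomass\'e \cite{bt} showed that a maximal triangle-free graph with $\delta(G)>n/3$ is a blow-up of some $F_k^2$ or of a so-called Vega graph. For $\ell=3$, Letzter and Snyder \cite{ls} showed that $\delta(G)>n/5$ forces a homomorphism to some $F_k^3$.

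Less is known for larger $\ell$. Messuti and Schacht \cite{ms} proved that $\delta(G)>\frac{3n}{4\ell}$ forces a homomorphism to $F_2^\ell$, and recently Lu and Wang \cite{lw} proved that $\delta(G)>\frac{4n}{6\ell-1}$ forces a homomorphism to $F_3^\ell$. Ebsen and Schacht \cite{es} showed that $\frac1{2\ell-1}$ is the \emph{homomorphism threshold}, that is, the infimum of those $d$ for which $\delta(G)\ge dn$ forces a homomorphism to a \cfree{} graph of bounded order. Their proof does not identify the homomorphic images. They also found that certain subdivisions of $K_4$ prevent the theorem of Letzter and Snyder from extending verbatim to $\ell\ge4$ (see also \cite[Section 8]{ls}). Letzter and Snyder asked whether graphs above the threshold are at least $3$-colourable. B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk and Skokan \cite{bfmps} confirmed this for sufficiently large $\ell$, even under a slightly weaker degree condition.

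We give the complete description for every $\ell\ge3$. It involves two further families, both finite for fixed $\ell$.

For $p+q+r=2\ell+1$, the \emph{tetrahedron} $T(p,q,r)$ is obtained from $K_4$ by replacing its three pairs of opposite edges by paths of lengths $p$, $q$ and $r$, respectively. It is \emph{admissible} if $p,q,r\ge3$ and the residues of $p,q,r$ modulo $4$ are, in some order,
\[
(1,3,3),\qquad(0,0,3)\qquad\text{or}\qquad(3,3,3).
\]
We call this triple its \emph{type}. The last type requires $\ell$ to be even, and the other two require $\ell$ to be odd.

Now let $\ell$ be odd and put $m=2\ell-2$. Let $I\subseteq\ZZ_{2m}$ satisfy $I+m=I$ and consist of elements congruent to $0$ or $1$ modulo $4$. The graph $M_\ell(I)$ is obtained from a cycle $(z_0\ldots z_{2m-1})$ by adding, for each $i\in I$, a vertex $z_i'$ adjacent to $z_i$, to $z_{i+m}'$ and, if $i+1\in I$, to $z_{i+1}'$. It is \emph{admissible} if $I$ has two elements whose difference is not $0$ or $\pm1$ modulo $m$. We write $M_\ell$ for the graph given by the largest possible $I$.

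Let $\GG$ be the class of maximal \cfree{} graphs $G$ with $\delta(G)>|V(G)|/(2\ell-1)$.

\begin{thm}\label{thm:main}
Let $\ell\ge3$. Every graph in $\GG$ is a blow-up of some $F_k^\ell$, of an admissible $T(p,q,r)$, or of an admissible $M_\ell(I)$. Conversely, each of these graphs has a blow-up in $\GG$.
\end{thm}

For $\ell=3$ nothing is admissible, so we recover the theorem of Letzter and Snyder. Our first corollary answers their question for all $\ell$, in a stronger form.

\begin{cor}\label{cor:colour}
Let $\ell\ge3$ and let $G$ be a \cfree{} graph on $n$ vertices with $\delta(G)>\frac n{2\ell-1}$. Then $G$ is homomorphic to $C_5$, and hence $3$-colourable. Moreover, $G$ is homomorphic to every odd cycle of length at most $\frac23(2\ell+1)$. This length is best possible when $\ell\equiv4\pmod6$.
\end{cor}

Next we determine how far the Andr\'asfai graphs alone suffice. Put $\theta_\ell=\frac1{2\ell-2}$ for odd $\ell$ and $\theta_\ell=\frac3{6\ell-4}$ for even $\ell$.

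\begin{cor}\label{cor:andrasfai}
Let $\ell\ge4$ and let $G$ be a \cfree{} graph on $n$ vertices with $\delta(G)>\theta_\ell n$. Then $G$ is homomorphic to some $F_j^\ell$, and no smaller constant than $\theta_\ell$ has this property. If also $\delta(G)>\frac{kn}{(2\ell-1)(k-1)+2}$, where $k\ge2$, then $G$ is homomorphic to $F_{k-1}^\ell$.
\end{cor}

The second degree condition implies the first when $k\le2\ell-3$. The cases $k=2,3,4$ are the results of \cite{aes}, \cite{ms} and \cite{lw} quoted above. Finally, we obtain the theorem of Ebsen and Schacht with homomorphic images of the right order of magnitude.

\begin{cor}\label{cor:size}
Let $\ell\ge3$ and $\eps>0$. Every \cfree{} graph on $n$ vertices with minimum degree at least $(\frac1{2\ell-1}+\eps)n$ is homomorphic to a \cfree{} graph on at most $\max\{1/\eps,6\ell-6\}$ vertices.
\end{cor}

\subsection{Organisation and Notation}

Section~\ref{sec:overview} states the four lemmas on which the proof rests, and Sections~\ref{sec:hexagon} to~\ref{sec:tetra} prove them. Theorem~\ref{thm:main} follows in Section~\ref{sec:main}, and the corollaries in Section~\ref{sec:cor}.

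We write $N(v)$ for the neighbourhood of $v$, and a \emph{$k$-walk} is a walk with $k$ edges. Two vertices are \emph{twins} if their neighbourhoods are equal, and \emph{siblings} if they have a common neighbour. In a \emph{blow-up}, each vertex is replaced by a non-empty set of twins.

A subdivision of $K_4$ has four \emph{branch vertices}, which are joined by six paths, its \emph{sides}. The four subdivided triangles are its \emph{faces}. If $a$ and $b$ are branch vertices, then $ab_i$ is the vertex reached after $i$ steps from $a$ along the side $ab$. A \emph{copy} of a graph $T$ in $G$ is a homomorphism from $T$ to $G$, not assumed to be injective. We use the same name for a vertex of $T$ and for its image.

\section{Overview}\label{sec:overview}

Fix $\ell\ge3$ and put $g=2\ell+1$. A \emph{packing} of a graph is an assignment of non-negative weights to its vertices in which every neighbourhood has weight at most $1$. By double counting, a packing of an $n$-vertex graph $G$ has total weight at most $n/\delta(G)$.

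Take a graph in $\GG$ and keep one vertex from each class of twins. The original graph is a blow-up of the resulting graph, which is reduced in the following sense.

\begin{defn}
A graph is \emph{reduced} if no two distinct vertices are twins and
\begin{enumerate}[(A)]
\item every odd closed walk has length at least $g$;
\item any two non-adjacent vertices are joined by an even walk of length at most $g-3$;
\item every packing has total weight less than $g-2$.
\end{enumerate}
\end{defn}

\emph{From now until the end of Section~\ref{sec:main}, $G$ denotes a reduced graph.} We often use (C) in the following form: in any list of $t(g-2)$ vertices, with repetitions allowed, some $t+1$ entries have a common neighbour. Note also that a closed $g$-walk is necessarily a cycle.

\begin{prop}\label{prop:basic}
The following hold.
\begin{enumerate}[(a)]
\item A walk between two vertices of a $g$-cycle is at least as long as the arc of the same parity between them. So distinct siblings on a $g$-cycle are at distance two on it, and no vertex has three neighbours on it.
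\item If $abcd$ is a walk and $ad$ is not an edge, then this walk is part of a $g$-cycle.
\item If $N(u)\subseteq N(v)$, then $u=v$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply (A) to the walk together with the other arc. Part (b) follows from (A) and (B). For (c), suppose that $w\in N(v)\setminus N(u)$. Then $w\ne u$, and there is an even walk of length at most $g-3$ from $u$ to $w$. Replacing its first vertex by $v$ and adding the edge $wv$ contradicts (A). So $u$ and $v$ are twins.
\end{proof}

We use (a) and (b) without further reference. The first lemma extends \cite[Lemma 5]{ls} to all $\ell$.

\begin{lem}\label{lem:hexagon}
In every closed $6$-walk, some two opposite vertices are adjacent.
\end{lem}

\begin{cor}\label{cor:helly}
Vertices that are pairwise siblings have a common neighbour.
\end{cor}

\begin{proof}
Let $v_1,\ldots,v_k$ be a minimal counterexample, so that $k\ge3$, and let $u_i$ be adjacent to all of them except $v_i$. Then $(v_1u_3v_2u_1v_3u_2)$ contradicts Lemma~\ref{lem:hexagon}.
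\end{proof}

The proof now splits according to whether the following configuration is present.

\begin{defn}
A \emph{tripod} consists of three $2$-walks from a common vertex, its \emph{spokes}, whose other ends are pairwise joined by $(g-4)$-walks. In other words, the $4$-walk formed by any two spokes is part of a $g$-cycle.
\end{defn}

We say that $b$ is a \emph{middle} of the triple $\{a,b,c\}$ if $N(a)\cap N(c)\subseteq N(b)\subseteq N(a)\cup N(c)$.

\begin{lem}\label{lem:middle}
If $G$ has no tripod, then any three distinct vertices with a common neighbour have a middle.
\end{lem}

\begin{lem}\label{lem:tripod}
If $G$ has a tripod, then it contains a copy of a tetrahedron $T(p,q,r)$ with $p,q,r\ge2$. Every tetrahedron with $p,q,r\ge2$ that has a copy in $G$ is admissible.
\end{lem}

\begin{lem}\label{lem:tetra}
If $G$ contains a copy of an admissible tetrahedron, then $G$ is an admissible tetrahedron or an admissible $M_\ell(I)$.
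\end{lem}

We show in Section~\ref{sec:main} that the conclusion of Lemma~\ref{lem:middle} forces $G$ to be some $F_k^\ell$.

The general method, in which maximality supplies long paths and the degree condition supplies a vertex with many neighbours on them, is that of \cite{ms} and \cite{ls}. Tetrahedra were used in this setting by Messuti and Schacht \cite{ms}, whose degree condition excludes them. In our range they do occur, and much of the work lies in finding them and in describing the graphs that contain them.

\section{Closed walks of length six}\label{sec:hexagon}

The last count in the following proof is modelled on one in \cite[Section 3]{ls}.

\begin{proof}[Proof of Lemma~\ref{lem:hexagon}]
Let $(x_0\ldots x_5)$ be a counterexample and put $L=g-3\ge4$. For $k\in\ZZ_6$, choose a path $P_k$ of length $L$ from $x_k$ to $x_{k+3}$, so that $P_{k+3}$ is the reverse of $P_k$. Write $(k,s)$ for the vertex reached after $s$ steps along $P_k$.

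If $(k,s)$ and $(k+1,t)$ are siblings, then $|s-t|=1$ or $s+t=L$. Indeed, if $s+t$ is odd, then there are odd closed walks of lengths $L+4\pm(s-t)$. If $s+t$ is even, then there are odd closed walks of lengths $s+t+3$ and $2L-s-t+3$. Consequently, a vertex with two neighbours on $P_k$ is adjacent to $(k,s-1)$ and $(k,s+1)$ for some $s$, and its only other possible neighbours on the three paths are $(k-1,s)$ and $(k+1,s)$.

Each path has $g-2$ vertices, so some vertex $u$ has four neighbours on the three paths. By symmetry these are $(1,s\pm1)$, $(0,s)$ and $(2,s)$. Call $s\in[1,L-1]$ a \emph{bridge} if $(0,s)$ and $(2,s)$ are siblings. We have just found a bridge.

Some vertex $u'$ has three neighbours on $P_0$ and $P_2$. Up to exchanging these paths, they are $(2,t\pm1)$ and $(3,t)=(0,L-t)$, where $1\le t\le L-1$. Given any bridge $s$, walk from $u'$ along $P_2$ to $(2,s)$, then in two steps to $(0,s)$, and then along $P_0$ back to $u'$. This is an odd closed walk. Its length is $3+|s-t|+|L-s-t|\le L+1$ if $s\ne t$, and $5+|L-2s|$ if $s=t$. Hence $s=t\in\{1,L-1\}$. Reversing the paths if necessary, we may assume that $1$ is the only bridge, and that $t=1$ for every such $u'$.

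Form a list of $2(g-2)$ vertices from $P_0$ and $P_2$ by removing $(0,0)$ and $(2,0)$ and adding $u$ and $x_4$. Some vertex $v$ has three neighbours in the list. By the previous paragraph, one of them is $u$ or $x_4$. It is not adjacent to both, as they are joined by an $(L-1)$-walk. Suppose that $v$ is adjacent to $u$, which can play the role of $(1,1)$. It is not adjacent to $(0,L-1)$ or $(2,L-1)$, since this would give a closed $(L+1)$-walk through $u$. So its other two neighbours are $(0,2)$ and $(2,2)$. If instead $v$ is adjacent to $x_4=(1,L)$, then they are $(0,L-1)$ and $(2,L-1)$. In both cases there is a second bridge, a contradiction.
\end{proof}

\section{Graphs with no tripod}\label{sec:notripod}

We begin with a consequence of (C) for two $g$-cycles that share a path of length two.

\begin{obs}\label{obs:cross}
Let $p_0\ldots p_{g-2}$ and $q_0\ldots q_{g-2}$ be walks with $p_0=q_0$ and $p_{g-2}=q_{g-2}$, and suppose that these two ends are siblings. Then, for some $1\le j\le g-3$, there is a common neighbour of $p_j$ and $q_j$ that is adjacent to one of $p_{j\pm2},q_{j\pm2}$, where all indices lie in $[0,g-2]$.
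\end{obs}

\begin{proof}
Apply (C) to the two walks, listing each end once. As both walks lie on $g$-cycles, we obtain, without loss of generality, a vertex adjacent to $p_{i-1}$, $p_{i+1}$ and $q_j$, where $1\le j\le g-3$. If $i+j$ is even, there are odd closed walks of lengths $i+j+1$ and $2g-3-i-j$, one of which is too short. So $i+j$ is odd, and Proposition~\ref{prop:basic}(a) gives $j\le i+1$ and $i+1\le j+2$. Thus $j=i\pm1$.
\end{proof}

For the rest of this section, assume that $G$ has no tripod. The letters $X=(x_0\ldots x_{g-1})$, $Y=(y_0\ldots y_{g-1})$ and $Q=(q_0\ldots q_{g-1})$ denote $g$-cycles. For $2\le m\le g-2$, call $(X,Y)$ an \emph{$m$-pair} if $x_0=y_0$ and $x_i=y_i$ for all $i\ge m$. A \emph{fork} is a $(g-3)$-pair in which $x_2$ and $y_2$ are not siblings. In a fork, $x_2y_1$ and $x_1y_2$ are non-edges. So there is a $g$-cycle $Q$ with $q_i=x_i$ for $i\le2$ and $q_{g-1}=y_1$. We call any such $Q$ a \emph{companion} of $(X,Y)$.

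\begin{claim}\label{claim:ladder}
Let $(X,Y)$ be a fork. After possibly replacing the vertex $x_{g-1}=y_{g-1}$, there are a companion $Q$ and an index $3\le\alpha\le g-3$ such that $q_\alpha$, $y_\alpha$ and $y_{\alpha+2}$ have a common neighbour.
\end{claim}

\begin{proof}
We first arrange that a $(g-4)$-walk joins $q_3$ to $x_{g-1}$. Take any companion and apply Observation~\ref{obs:cross} to $x_2\ldots x_g$ and $q_2\ldots q_g$, where $x_g=q_g=x_0$. We obtain a vertex $f$ adjacent to $x_j$, $q_j$ and one of $x_{j\pm2},q_{j\pm2}$, where $3\le j\le g-1$.
\begin{itemize}
\item If the third neighbour is $x_g$, replace $x_{g-1}$ by $f$.
\item If it is $x_{j+2}$ with $j+2<g$, no change is needed.
\item If it is $q_{j-2}$, replace $q_{j-1}$ by $f$.
\item Otherwise it is $x_{j-2}$ with $j-2\ge3$, or $q_{j+2}$ with $j+2<g$. Following $X$ and switching to $Q$ through $f$ then gives a companion with $q_3=x_3$.
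\end{itemize}
In each case the required walk exists, so $q_3$ and $y_{g-1}$ are not siblings.

Suppose that $q_i$ and $y_k$ have a common neighbour $v$, where $1\le i\le g-2$ and $2\le k\le g-1$. If $i+k$ is even, there are odd closed walks of lengths $g+k-i$ and $g+2+i-k$, so $k\in\{i,i+2\}$. If $i+k$ is odd, there are odd closed walks of lengths $i+k+2$ and $2g+2-i-k$, so $i+k\in\{g-2,g,g+2\}$. We exclude the values $g\pm2$.

Let $i+k=g-2$. Then $i\ge2$, since $x_1$ and $x_{g-3}$ are not siblings. The cycles $X$, $Y$ and $(q_0\ldots q_ivy_k\ldots y_1)$ give a tripod at $x_0$ with spokes ending at $x_2$, $y_2$ and $x_{g-2}$. Let $i+k=g+2$. Then $k\le g-2$, since $q_3$ and $y_{g-1}$ are not siblings. The cycles $X$, $Q$ and $(y_0y_{g-1}\ldots y_kvq_i\ldots q_{g-1})$ give a tripod at $x_0$ with spokes ending at $x_2$, $x_{g-2}$ and $q_{g-2}$.

By (C), some vertex $v$ has three neighbours in the list $q_1,\ldots,q_{g-2},y_2,\ldots,y_{g-1}$. Two of them lie in the same half of the list and have indices differing by two, and the third lies in the other half. By the above, they are
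\[
q_\alpha,\ y_\alpha,\ y_{\alpha+2}\qquad\text{or}\qquad q_{\alpha-1},\ q_{\alpha+1},\ y_{\alpha+1}
\]
for some $2\le\alpha\le g-3$. In the first case $\alpha\ne2$ by the definition of a fork, and we are done. In the second case $\alpha\ne2$, as otherwise $(x_0x_1vy_3y_2y_1)$ contradicts Lemma~\ref{lem:hexagon}. We may therefore replace $q_\alpha$ by $v$, and then $y_{\alpha+1}$ is the required common neighbour.
\end{proof}

\begin{claim}\label{claim:nofork}
No fork has a companion with $q_3=x_3$.
\end{claim}

\begin{proof}
Suppose that $Q$ is such a companion of $(X,Y)$. Claim~\ref{claim:ladder}, applied to $(Y,X)$, gives a $g$-cycle $Q'=(y_0y_1y_2q'_3\ldots q'_{g-2}x_1)$, an index $3\le\beta\le g-3$ and a common neighbour $v$ of $q'_\beta$ and $x_\beta$. The cycles $Q$, $Q'$ and $(x_1\ldots x_\beta vq'_\beta\ldots q'_{g-2})$ give a tripod with spokes $x_1x_0y_1$, $x_1x_2x_3$ and $x_1q'_{g-2}q'_{g-3}$.
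\end{proof}

Call $(X,Y)$ \emph{spread} if none of $\{x_1,y_3\}$, $\{x_2,y_2\}$ and $\{x_3,y_1\}$ is a pair of siblings.

\begin{claim}\label{claim:lengthen}
A spread $(g-2)$-pair can be turned into a fork by changing only vertices with indices in $[3,g-3]$, in such a way that the new $x_3$ is adjacent to the old $x_4$.
\end{claim}

\begin{proof}
Apply Observation~\ref{obs:cross} to $x_0\ldots x_{g-2}$ and $y_0\ldots y_{g-2}$. We obtain a vertex $f$ adjacent to $x_j$, $y_j$ and a third vertex of index $j\pm2$. As the pair is spread, $j\ge3$, and $j\ge4$ if the third index is $j-2$. If the third index is $j+2$, route both cycles through $f$ and the third vertex, and let them continue together. If the third vertex is $x_{j-2}$, replace $X$ by $(x_0\ldots x_{j-2}fy_j\ldots y_{g-1})$. If it is $y_{j-2}$, make the corresponding change to $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
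Call an $m$-pair \emph{bad} if no common neighbour of $x_1$ and $y_1$ is joined to $x_m$ by an $(m-2)$-walk. Suppose that $a,b,c\in N(v)$ have no middle. By Lemma~\ref{lem:hexagon}, we may label them so that $N(a)\cap N(c)\subseteq N(b)$. Then $b$ has a neighbour $b'$ adjacent to neither $a$ nor $c$. There are $g$-cycles $(va\ldots b'b)$ and $(vc\ldots b'b)$. They form a bad $(g-2)$-pair, because every common neighbour of $a$ and $c$ is a sibling of $b'$.

Take a bad $m$-pair $(X,Y)$ with $m$ minimal. Clearly $m\ge3$. If $x_1$ and $y_3$ were siblings, then Corollary~\ref{cor:helly} would give a common neighbour of $x_1,y_1,y_3$, and the pair would not be bad. So they are not siblings, and neither are $x_3$ and $y_1$. In particular, $m\ge4$.

Suppose that $x_2$ and $y_2$ are siblings. Then $x_0,x_2,y_2$ have a common neighbour $f$, and $(fx_2\ldots x_{g-1}x_0)$ and $(fy_2\ldots y_{g-1}y_0)$ form an $(m-1)$-pair. It is not bad, so some common neighbour $f'$ of $x_2$ and $y_2$ is joined to $x_m$ by an $(m-3)$-walk. By Proposition~\ref{prop:basic}(a), $x_0f'$ is not an edge. By the previous paragraph, $x_1y_2$ and $x_2y_1$ are not edges either. So $(x_0x_1x_2f'y_2y_1)$ contradicts Lemma~\ref{lem:hexagon}.

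Thus $(X,Y)$ is spread. If $m=g-2$, then Claim~\ref{claim:lengthen} gives a $(g-3)$-pair with the same $x_1$, $y_1$ and $x_{g-2}$, and this pair is still bad. So $m\le g-3$, and $(X,Y)$ is a fork. Take $Q$, $\alpha$ and a common neighbour $f$ as in Claim~\ref{claim:ladder}. The cycles
\[
(q_0\ldots q_\alpha fy_{\alpha+2}\ldots y_{g-1})\qquad\text{and}\qquad(y_0\ldots y_\alpha fy_{\alpha+2}\ldots y_{g-1})
\]
form an $(\alpha+1)$-pair. It is spread, since $q_3$ and $y_1=q_{g-1}$ are not siblings. If $\alpha\le g-4$, it is a fork, and its companion $Q$ contradicts Claim~\ref{claim:nofork}. If $\alpha=g-3$, turn it into a fork using Claim~\ref{claim:lengthen}. As $\alpha\ge4$, the new $x_3$ is adjacent to $q_2$ and $q_4$. Putting it in place of $q_3$ in $Q$ again contradicts Claim~\ref{claim:nofork}.
\end{proof}

\section{From tripods to tetrahedra}\label{sec:tripod}

Adapting a term from \cite{ls}, we call a copy of a subdivision $T$ of $K_4$ \emph{well-behaved} if any two vertices of $T$ that are siblings in $G$ are at distance two in $T$. All our subdivisions have girth at least $7$. So in a well-behaved copy, the neighbours of any vertex of $G$ lie in a single neighbourhood of $T$. Hence every packing of $T$ gives a packing of $G$ with the same total weight.

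\begin{obs}\label{obs:walk}
Suppose that two vertices $y,z$ of a copy of $T=T(p,q,r)$ are joined by a $k$-walk in $G$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $T$ contains a $y$--$z$ path whose length is at most $k$ and has the parity of $k$.
\item $y$ and $z$ are inner vertices of opposite sides, and $T$ contains a $y$--$z$ path that consists of $i$ edges of the first side, a whole side of length $\rho$, and $j$ edges of the second side, where $k-\rho-|i-j|$ is even and non-negative.
\end{enumerate}
In particular, if $p,q,r\ge3$, then every copy of $T$ is injective and well-behaved.
\end{obs}

\begin{proof}
The faces are $g$-cycles, so (a) holds if $y$ and $z$ share a face. Otherwise let $y=ab_i$ and $z=cd_j$, where $ab$, $ac$ and $ad$ have lengths $p$, $q$ and $r$. There are $y$--$z$ paths of lengths
\begin{equation}\label{eq:four}
q+i+j,\qquad 2p+q-i-j,\qquad p+r+(i-j),\qquad p+r-(i-j).
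\end{equation}
The first two have one parity and the last two have the other. By symmetry, assume that $k\equiv q+i+j\pmod2$. Then (A) gives $k+p+r-|i-j|\ge g$, which is (b) with $\rho=q$.
\end{proof}

\subsection{The lengths of the sides}

Let $T$ be a subdivision of $K_4$ with $2g+s$ edges, and so $2g+s-2$ vertices, whose sides have length at least $3$. An \emph{$i$-side} is a side whose length is $i$ modulo $4$. We describe two packings of $T$.

\begin{enumerate}
\item[(P1)] Suppose that there is a $2$-side. Start with weight $\frac12$ everywhere, and give the vertices in the odd positions of this side the weights $0,1,0,\ldots,1,0$. This loses $\frac12$, and the neighbourhoods of both ends now have weight $1$. On the opposite side, give weight $0$ to the neighbours of the two ends. We obtain a packing of weight $g+\frac{s-5}2$. If the opposite side is also a $2$-side, we can treat it like the first and obtain $g+\frac{s-4}2$.

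\item[(P2)] Suppose that there is no $2$-side. Let the \emph{cost} of a $1$-side, a $0$-side and a $3$-side be $1$, $2$ and $3$, respectively. On a side of length $\lambda$ and cost $c$, we can select $(\lambda-c)/2$ of the positions $2,\ldots,\lambda-2$ so that no two differ by two. On a $0$-side we gain one more position if we may use the neighbour of one end. On a $3$-side we gain one for each end whose neighbour we may use. Assign $\mu$ of the branch vertices to incident $0$-sides or $3$-sides, with at most one assigned to each $0$-side. Giving weight $1$ to the selected vertices yields a packing of weight $g+\frac{s-C}2+\mu$, where $C$ is the total cost.
\end{enumerate}

\begin{proof}[Proof of the second statement of Lemma~\ref{lem:tripod}]
Label $T(p,q,r)$ as in the previous proof. Suppose first that $r=2\le q\le p$, so that $p\ge3$. The cycle $Z$ through $a,b,d,c$ has length $2(g-2)$. By Observation~\ref{obs:walk}, two siblings on $Z$ are at distance two on $Z$, or antipodal on $Z$, or, if $q=2$, of the form $ab_i,cd_i$ with $0<i<p$. If $q=2$, we cannot have both siblings $ab_i,cd_i$ and siblings $ab_j,dc_j$ with $0<i,j<p$, as they give an odd closed walk of length $4+|i-j|+|p-i-j|\le g-2$. So, exchanging $c$ and $d$ if necessary, only the first two kinds occur. Since $g-2$ is odd and at least $5$, no three vertices of $Z$ are pairwise siblings. This contradicts (C).

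Hence $p,q,r\ge3$, and the copy is well-behaved. If there is a $2$-side, then (P1) has weight $g-2$. If the residues are $(1,1,3)$ or $(0,0,1)$, then (P2) applies with $C=10$ and $\mu=4$, and has weight $g-1$. If they are $(1,1,1)$, give weight $\frac13$ to the positions $0,1$ modulo $4$ on each side and weight $\frac23$ to the others. This is a packing of weight $g-\frac53$. Each case contradicts (C). As $p+q+r$ is odd, only the admissible residues remain.
\end{proof}

\subsection{Lengthening the spokes}

\begin{proof}[Proof of the first statement of Lemma~\ref{lem:tripod}]
A \emph{frame} consists of walks $S_1,S_2,S_3$ of lengths $t_1,t_2,t_3\ge2$ from a vertex $v$ to vertices $x_1,x_2,x_3$, together with a walk $R_{ij}$ of length $g-t_i-t_j$ between $x_i$ and $x_j$ for each pair $i\ne j$. A tripod gives a frame. Put $s=g-t_1-t_2-t_3$. The walks $R_{ij}$ form a closed walk of length $g+2s$, so $s\ge0$. Also, $R_{ij}$ has length $t_k+s$, where $k$ is the third index. A frame with $s=0$ is therefore the required tetrahedron.

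Choose a frame with $s$ minimal, and suppose that $s\ge1$. Regard it as a copy of a subdivision $W$ of $K_4$ with $2g+s-2$ vertices. The three faces through $v$ are $g$-cycles. Let $a_k$ be the neighbour of $v$ on $S_k$. We determine when two vertices $y,z$ of $W$ that do not share one of these faces can have a common neighbour $f$. Up to symmetry there are two cases.

\medskip\noindent\emph{Case 1: $y$ and $z$ are inner vertices of $R_{12}$ and $R_{13}$, at distances $i\le j$ from $x_1$ along them.}
Suppose that $i+j$ is odd. Then $i+j+2\ge g$. The odd closed walk through $v,x_2,y,f,z,x_3$ has length $2(g-t_1)-i-j+2\le g$, so its length is $g$. We may then extend $S_2$ to $y$ and $S_3$ to $z$, taking $yfz$ as the new $R_{23}$. This decreases $s$. So $i+j$ is even, and hence $j\le i+2$. If $j=i+2$, we may extend $S_1$ to $y$ and start $R_{13}$ with $yfz$, again decreasing $s$. Thus $i=j$. If $i=2$, then $x_1,y,z$ have a common neighbour by Corollary~\ref{cor:helly}, and $S_1$ can be extended to it. So either $i=j=1$, or $i=j\ge3$. In the latter case we call $y,z$ a \emph{mirror pair}. It gives a closed walk of length $g+2s-2i+2$, so it requires $s\ge2$.

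\medskip\noindent\emph{Case 2: $y$ lies on $S_3$, at distance $i\ge1$ from $v$, and $z$ is an inner vertex of $R_{12}$.}
By symmetry, assume that the arc from $v$ through $x_1$ to $z$ has length $j\equiv i\pmod2$. Then $j\le i+2$. The odd closed walk through $x_1,z,f,y,x_3$ has length $g+2+j-i-2t_1$, so $j=i+2$ and $t_1=2$. If $i\ge2$, then stopping $S_3$ at $y$ and extending $S_2$ to $z$ gives a frame with $s=0$. So $y=a_3$, $t_1=2$, and $z$ is the neighbour of $x_1$ on $R_{12}$. We call such a pair \emph{special}.

\medskip
Delete from $W$ the neighbour of $x_k$ on $S_k$, for each $k$. If all $t_k\ge3$, delete $a_1$ too. Every branch vertex has lost a neighbour. We claim that no three remaining vertices $y,z,w$ have a common neighbour in $G$. They cannot be pairwise at distance two in $W$, so we may assume that $y,z$ is a special pair or a mirror pair, labelled as above.

In the special case, $t_3\ge3$ because $a_3$ remains, and $a_1$ has been deleted. As a sibling of $a_3$, the vertex $w$ is $a_2$, or the vertex three steps from $v$ on $S_3$, or, if $t_2=2$, the neighbour of $x_2$ on $R_{12}$. None of these is a sibling of $z$. Indeed, the first and last are joined to $z$ by arcs of lengths $4$ and $6$ of a $g$-cycle, and the second is excluded by Case 2.

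In the mirror case, $y$ and $z$ are at distance at least $5$ in $W$. So $w$ forms a mirror pair with one of them, and is an inner vertex of $R_{23}$. Case 1 now applies to all three pairs, and shows that the cycle formed by the $R_{ij}$ has even length. This is false, and the claim follows.

By (C), fewer than $2g-4$ vertices remain. Hence $s=1$ and all $t_k\ge3$. There are now no mirror or special pairs, so the copy of $W$ is well-behaved. If $W$ has a $2$-side, then (P1) has weight $g-2$. Otherwise each $t_k$ is $0$ or $3$ modulo $4$, and their sum $g-1$ is even. If the residues are $(0,0,0)$, then (P2) applies with $C=9$ and $\mu=3$. If they are $(0,3,3)$, it applies with $C=13$ and $\mu=4$. The weight is at least $g-2$ in each case, contradicting (C).
\end{proof}

\section{Graphs containing a tetrahedron}\label{sec:tetra}

In this section we prove Lemma~\ref{lem:tetra}. Fix a copy $H$ of an admissible tetrahedron $T$, of type $(0,0,3)$ if possible. Note that $g\ge9$. A \emph{clone} of $h\in V(T)$ is a vertex of $G$ adjacent to all the neighbours of $h$ in $H$. Replacing pairwise non-adjacent vertices by clones gives another copy of $T$.

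A \emph{shortcut} in a copy of $T$ is a $3$-walk between two vertices that are not joined in $T$ by a path of length $1$ or $3$. By Observation~\ref{obs:walk}, a shortcut requires two opposite sides of length $3$, and it joins antipodal vertices of the $2(g-3)$-cycle formed by the other four sides. Two $3$-walks joining antipodal pairs of this cycle, with ends at distance $d\in[2,g-5]$ along it, give a copy of $T(3,d,g-3-d)$. By Lemma~\ref{lem:tripod}, this tetrahedron is admissible.

In type $(0,0,3)$, let $Z=(z_0\ldots z_{2m-1})$ be the cycle formed by the $0$-sides, where $z_0$ is a branch vertex. Then $4$ divides $m$. Put $Z_i=\{z_j:j\equiv i\pmod4\}$. The branch vertices lie in $Z_0$.

We divide the vertices of $T$ into \emph{heavy} and \emph{light} ones. A vertex on a side of odd length is heavy if its distance along the side from one of the ends is divisible by $4$. In type $(0,0,3)$, the heavy vertices of $Z$ are those of $Z_0\cup Z_1$. The remarks on shortcuts give the following.
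\begin{itemize}
\item In type $(3,3,3)$, no copy has a shortcut. Indeed, an end of a shortcut is at an even distance $d$ from one end of its side, and then $d$ or $g-3-d$ is $2$ modulo $4$.
\item In type $(1,3,3)$, no copy has a shortcut between heavy vertices, as it would give a tetrahedron of type $(0,0,3)$.
\item In type $(0,0,3)$, no copy has a shortcut with ends in $Z_2$. Nor can there be both a shortcut between clones of vertices of $Z_1$ and one between clones of vertices of $Z_3$. We orient $Z$ so that there is none of the latter kind.
\end{itemize}

Every light vertex has one heavy and one light neighbour in $T$. Every heavy vertex $h$ has exactly one heavy neighbour, its \emph{partner} $\bar h$, except for the branch vertices in type $(3,3,3)$, which have none. A \emph{link} is a path of length $3$ in $T$ with heavy ends and light inner vertices. There are $g-5$ heavy vertices in type $(3,3,3)$, and $g-3$ in the other types.

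\subsection{Locating a vertex}

Let $A_h$ be the set of vertices of $G$ that are adjacent to a clone of $h$.

\begin{prop}\label{prop:locate}
Every vertex $x$ of $G$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $x\in A_h$ for some heavy $h$.
\item The type is $(0,0,3)$, and $x\in A_h$ for some $h\in Z_3$.
\item The type is $(3,3,3)$, and $x\in A_h\cap A_{h'}$ for two neighbours $h,h'$ of a branch vertex.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $x$ is a counterexample, and let $D$ be the set of its siblings in $H$. By Corollary~\ref{cor:helly}, $x\in A_h$ if and only if $N_T(h)\subseteq D$. Any two vertices of $D$ are joined by a $4$-walk. Call a subset of $V(T)$ \emph{full} if it has $g-3$ vertices, no two of them at distance two. Then $D$ meets every full set, since otherwise adding $x$ to that set gives a packing of weight $g-2$.

Assume first that the type is not $(3,3,3)$. A \emph{track} is an infinite non-backtracking walk $y_0y_1\ldots$ in $T$ that repeats the pattern heavy, heavy, light, light. Its \emph{targets} are $y_2,y_6,y_{10},\ldots$. We claim that
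\begin{equation}\label{eq:track}
\text{there is a heavy $y_0\in D$ such that every track from $y_0$ has a target in $D$.}
\end{equation}
If not, choose from each heavy vertex of $D$ a track with no target in $D$. For a heavy vertex $h$ that occurs as $y_{4j+1}$ on a chosen track, fix one such occurrence and put $\varphi(h)=y_{4j+2}$. For every other heavy $h$, put $\varphi(h)=\bar h$. The values of $\varphi$ avoid $D$. They are distinct, because every vertex has exactly one heavy neighbour. If two of them had a common neighbour in $T$, it would be light, so they would be $y_{4j+2}$ and $y_{4j+4}$ on a chosen track. But $\varphi(y_{4j+5})$ is light, so $y_{4j+4}$ is not a value. The values thus form a full set missing $D$. This contradiction proves \eqref{eq:track}.

Fix such a $y_0$, and let $y_1$ be its partner. Some light neighbour of $y_1$ is outside $D$, since $x\notin A_{y_1}$. By Observation~\ref{obs:walk}, every light vertex of $D$ is
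\begin{enumerate}[(i)]
\item at distance two from $y_0$, or
\item adjacent to a branch vertex that is joined to $y_0$ by a link, or
\item on the side opposite to that of $y_0$, as in Observation~\ref{obs:walk}(b) with $\rho+|i-j|=4$.
\end{enumerate}

\medskip\noindent\emph{Type $(1,3,3)$.}
Let $ab$ and $cd$ be the $1$-sides, of length $p$. Let $ac,bd$ have length $q$ and let $ad,bc$ have length $r$. Counted in the direction of travel, the targets of a track are in positions $2$ modulo $4$ on a $1$-side and $1$ modulo $4$ on a $3$-side. So each light vertex can be a target in only one direction.

Suppose that $y_0$ is an inner vertex of a $3$-side, say $y_0=bc_i$ with $i\equiv3\pmod4$. The light vertices of $D$ are among $bc_{i-2}$, $bd_1$ and the vertices of $ad$. The track that continues to $c$ and then repeats the route $c,d,b,a,c$ contradicts \eqref{eq:track}.

So we may assume that $y_0=ab_i$ with $i\equiv0\pmod4$. Consider two tracks. The first goes through $b$ to $c$ and then repeats $c,d,b,a,c$. The second goes through $b$ to $d$ and then repeats $d,c,b,a,d$.

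If $i=0$, then by (i) and (ii) their targets in $D$ must be $db_1$ and $cb_1$, respectively, and $q=r=3$. Now each of $x,b$ is joined to each of $cb_1,db_1$ by a $2$-walk. There are also $(p+2)$-walks from $x$ to $b$ through $a$, and from $cb_1$ to $db_1$ through $c$ and $d$. This is a copy of $T(2,2,p+2)$, contradicting Lemma~\ref{lem:tripod}.

If $i>0$, then by (i) and (iii) a target of the first track in $D$ is $bc_1$ (and then $i=p-1$) or $dc_{i-1}$ (and then $r=3$). For the second track it is $bd_1$ (and then $i=p-1$) or $cd_{i-1}$ (and then $q=3$). The combination $bc_1,bd_1$ is excluded because $x\notin A_b$. In the other three combinations, the even arc between the two vertices on the face $bcd$ has length at least $6$. This is impossible, as both lie in $D$.

\medskip\noindent\emph{Type $(0,0,3)$.}
By Observation~\ref{obs:walk}, if $z_i,z_j\in D$ are distinct, then $i-j\in\{\pm2,\pm4,m\pm1\}$ modulo $2m$, or $i+j\equiv0\pmod4$. Suppose that $z_j\in D\cap Z_2$. Then $D$ misses $Z_0$, because $x$ lies in neither $A_{z_{j-1}}$ nor $A_{z_{j+1}}$. It misses the heavy inner vertices of the $3$-sides, which are at distance at least $5$ from $z_j$. Its only possible vertices in $Z_1\cup Z_3$ are $z_{j+m\pm1}$. It does not contain both, as then a shortcut would join $z_j$ to a clone of $z_{j+m}$. So $D$ misses the set of heavy vertices, or the set obtained from it by exchanging $Z_1$ for $Z_3$. Both sets are full, a contradiction.

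Thus $D$ misses $Z_2$. A track that goes round $Z$ in the increasing direction has all its targets in $Z_2$, so $y_0\notin Z_0$. If $y_0$ is an inner vertex of a $3$-side, follow that side through $y_1$ to its end, and then go round $Z$ in the increasing direction. If $y_0\in Z_1$, follow $Z$ in the decreasing direction until reaching a branch vertex whose neighbour on its $3$-side is not in $D$. By (i)--(iii) this is the first branch vertex reached or, only if the first is $y_1$, the second. Cross this $3$-side, and then go round $Z$ in the increasing direction. In both cases $y_2\notin D$, and no later target outside $Z_2$ satisfies (i), (ii) or (iii). This contradicts \eqref{eq:track}.

\medskip\noindent\emph{Type $(3,3,3)$.}
Give weight $\frac23$ to the heavy vertices and $\frac13$ to the light ones. Every neighbourhood in $T$ has weight $1$, and the total is $g-\frac73$. By (C), we cannot add weight $\frac13$ at $x$ and still have a packing. So $x$ is adjacent to a clone of some vertex of $H$, which must be light. Write this vertex as $u_i$, where $u_0\ldots u_r$ is its side and $i\equiv1\pmod4$. As there are no shortcuts, each vertex of $D$ is joined to $u_i$ in $T$ by a path of length $1$ or $3$.

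Let $(z_0\ldots z_{2m-1})$ be the cycle formed by the four sides adjacent to this side, with $z_0=u_0$ and $z_m=u_r$. Here $m=g-r\equiv2\pmod4$, and we define $Z_0,\ldots,Z_3$ as before. Take $Z_2$, one of $Z_1$ and $Z_3$, and the $r-3$ heavy vertices off the cycle. In this set, replace $u_4,u_8,\ldots,u_{i-1}$ by $u_2,u_6,\ldots,u_{i-3}$. The result is full.

Since $x\notin A_{u_{i+2}}$, we have $u_{i+3}\notin D$ if $i+2<r$. If $i+2=r$, then one of $z_{m\pm1}$ is not in $D$, and we choose the class $Z_1$ or $Z_3$ that contains it. Similarly, $u_{i-3}\notin D$ if $i\ge5$. So $D$ can meet our full set only if $i=1$ and one of $z_{\pm2}$ is in $D$. Then $x$ lies in $A_{u_1}$ and in one of $A_{z_{\pm1}}$, so (c) holds.
\end{proof}

For a heavy vertex $h$, let $U_h$ be the set of vertices adjacent to the image of $h$ in some copy of $T$ that agrees with $H$ except possibly at $h$ and its partner. Thus $A_h\subseteq U_h$.

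\begin{claim}\label{claim:cover}
For every vertex $x$ of $G$ there is a heavy $h$ with $x\in U_h$ or $N(x)\subseteq U_h$.
\end{claim}

\begin{proof}
By (A), each set $A_e$ is independent. So if there is an edge between $A_e$ and $A_{e'}$, then $e$ and $e'$ are joined in $T$ by a path of length $1$ or $3$, or clones of them are joined by a shortcut. We need only consider cases (b) and (c) of Proposition~\ref{prop:locate}.

In case (b), let $x\in A_{z_j}$ with $z_j\in Z_3$. By the proposition and the orientation of $Z$, every neighbour of $x$ lies in $A_{z_{j+1}}$ or $A_{z_{j-3}}$. If all of them lie in the first set, we are done. Otherwise $x$, $z_{j-1}$ and some clone of $z_{j-3}$ are pairwise siblings. Their common neighbour shows that $x\in U_{z_{j-2}}$.

In case (c), let $a$ be the branch vertex. If a neighbour of $x$ lies in $A_e$, then $e$ is within distance $3$ of two neighbours of $a$, by paths of odd length. As $T$ has girth at least $9$, either $e=a$ or $e$ is at distance two from $a$. The vertices of the latter kind are light, and no two of them are adjacent to the same branch vertex. So the proposition gives $N(x)\subseteq A_a$.
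\end{proof}

\subsection{The homomorphism}

If $T$ has type $(0,0,3)$ and its $3$-sides have length $3$, put $K=M_\ell$. In this case we regard $T$ as a subgraph of $K$ with the same cycle $Z$, and we count all the paths $z_iz_i'z_{i+m}'z_{i+m}$ as links, calling them \emph{diagonal}. In all other cases, put $K=T$.

The graph $K$ has no odd cycle shorter than $g$. This is clear for $T$. In $M_\ell$, give $z_i$ the parity of $i$ and $z_i'$ the opposite parity. Only the edges $z_i'z_{i+m}'$ join equal parities, so an odd cycle uses an odd number of them. It therefore has at least $m=g-3$ edges that change the index by one. It also has at least two edges $z_iz_i'$, because the vertices $z_i'$ span disjoint $4$-cycles.

\begin{proof}[Proof of Lemma~\ref{lem:tetra}]
Let $h$ and $h'$ be distinct heavy vertices that are not partners. The changes to $H$ allowed in the definitions of $U_h$ and $U_{h'}$ can be made simultaneously. Hence
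\begin{equation}\label{eq:move}
\text{a $k$-walk from $U_h$ to $U_{h'}$ gives a $(k+2)$-walk from $h$ to $h'$ in some copy of $T$.}
\end{equation}
The vertices of $U_h$ are siblings of every light neighbour of $h$. So an edge inside $U_h$ would give a closed $5$-walk, and a vertex in $U_h\cap U_{\bar h}$ would give a closed $7$-walk. No two heavy vertices are at distance two, so it follows from \eqref{eq:move} that the sets $U_h$ are independent and pairwise disjoint. By \eqref{eq:move} and the list of excluded shortcuts, an edge between $U_h$ and $U_{h'}$ exists only if $h$ and $h'$ are partners or the ends of a link of $K$.

Say that $x\in U_h$ \emph{uses} a link from $h$ to $h'$ if it has a neighbour in $U_{h'}$. It cannot use two links, ending at $h'$ and $h''$. Indeed, $T$ contains an $h'$--$h''$ path of length $g-6$: take the rest of a face containing both links or, if one link is diagonal, an arc of $Z$. Together with \eqref{eq:move}, this gives a closed $(g-2)$-walk.

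Define $\psi:V(G)\to V(K)$ as follows. If $x\in U_h$ uses a link, let $\psi(x)$ be the neighbour of $h$ on that link. If it uses none, let $\psi(x)=\bar h$, or any neighbour of $h$ if $h$ has no partner. Each remaining vertex $x$ has $N(x)\subseteq U_h$ for some $h$, by Claim~\ref{claim:cover}, and we put $\psi(x)=h$.

Since $\psi(U_h)\subseteq N_K(h)$, the map $\psi$ preserves every edge, except possibly an edge between $U_h$ and $U_{\bar h}$ both of whose ends use links. If both links are diagonal, the images are adjacent in $M_\ell$. Otherwise the two links and the edge $h\bar h$ form a path of length $7$. Its ends are joined in $T$ by a path of length $g-7$, again along a face or along $Z$. By \eqref{eq:move} they are also joined by a $5$-walk in some copy, contradicting (A). So $\psi$ is a homomorphism.

By (B), $\psi$ maps non-adjacent vertices to non-adjacent vertices. As $G$ has no twins, $\psi$ is an isomorphism onto an induced subgraph of $K$. If $K=T$, this gives $G\cong T$. Let $K=M_\ell$. By definition, $\psi$ fixes the light vertices of $H$. It also fixes each heavy vertex $h$, which is the only common neighbour in $K$ of $\bar h$ and the light neighbour of $h$ on $Z$. So the image contains $T$. If it contained $z_i'$ but not $z_{i+m}'$, then the neighbourhood of $z_i'$ would lie inside that of the partner of $z_i$, contradicting Proposition~\ref{prop:basic}(c). Hence $G$ is an admissible $M_\ell(I)$.
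\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to recognise the Andr\'asfai graphs.

\begin{prop}\label{prop:circular}
If any three distinct vertices of $G$ with a common neighbour have a middle, then $G\cong F_k^\ell$ for some $k$.
\end{prop}

\begin{proof}
By (B), $G$ is connected, and if it is bipartite then it is complete bipartite, so $G\cong F_1^\ell$. Assume that $G$ is not bipartite, and let $v$ be any vertex of degree $k\ge2$. The \emph{trace} of a sibling $x\ne v$ of $v$ is $N(x)\cap N(v)$. By Proposition~\ref{prop:basic}(c), traces are proper subsets of $N(v)$, and for distinct $a,b\in N(v)$ some trace contains $a$ but not $b$.

Suppose that the traces of distinct vertices $x$ and $x'$ intersect. If $v$ is a middle of $\{v,x,x'\}$, then the two traces cover $N(v)$. If $x$ is a middle, then its trace contains that of $x'$, and strictly so, as otherwise $N(x)\subseteq N(x')$. The case of $x'$ is symmetric. In particular, distinct vertices have distinct traces.

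Let $X$ be a minimal trace and let $c\in N(v)\setminus X$. If $a,b\in X$ were distinct, every trace containing exactly one of them would contain $c$, and $\{a,b,c\}$ would have no middle. So $X=\{a_1\}$, and $a_1$ is not a middle of any triple in $N(v)$. The traces containing $a_1$ form a chain, since two incomparable ones would give a triple $\{a_1,b,c\}$ with no middle. They also separate any two other vertices $b,c\in N(v)$: if $b$ is a middle of $\{a_1,b,c\}$, then a trace containing $b$ but not $c$ contains $a_1$.

We may therefore order $N(v)$ as $a_1,\ldots,a_k$ so that all proper initial segments are traces. The middle of any triple in $N(v)$ must then be its second element in this order. So the traces are exactly the proper initial and final segments. It follows that each $a_i$ has degree $k$, and hence that $G$ is $k$-regular. It also follows that $a_i$ and $a_{i+1}$ have $k-1$ common neighbours, and that exactly two vertices have $k-1$ common neighbours with $v$.

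Join two vertices in an auxiliary graph if they have exactly $k-1$ common neighbours in $G$. This graph is $2$-regular, and every neighbourhood of $G$ spans a path in it. Any two vertices are joined by an even walk in $G$, so the auxiliary graph is a single cycle. Identify it with $\ZZ_N$. The neighbourhoods in $G$ are distinct arcs of $k\le N/2$ vertices, and the arcs of consecutive vertices differ by a shift of $\pm1$. As the arcs are distinct, the sign is constant. If it were negative, then $i$ and $j$ would be adjacent whenever $i+j$ lies in a fixed arc, which gives a loop. So $N(i)=i+\{c,\ldots,N-c\}$, where $N=2c+k-1$.

The $t$-walks from $0$ end at the integers of an interval with centre $tN/2$ and length $t(k-1)$, taken modulo $N$. So (A) gives $(g-2)(k-1)<N$. Applying (B) to $0$ and $c-1$ gives $(g-3)(k-1)\ge2(c-1)$, that is, $N\le(g-2)(k-1)+2$. Since $N\equiv k-1\pmod2$, equality holds, and $c=(\ell-1)(k-1)+1$. Now $(2\ell-1)c\equiv1\pmod N$, so multiplication by $2\ell-1$ is an isomorphism from $G$ to $F_k^\ell$.
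\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph in $\GG$ is a blow-up of a reduced graph $G$. If $G$ has no tripod, apply Lemma~\ref{lem:middle} and Proposition~\ref{prop:circular}. Otherwise apply Lemmas~\ref{lem:tripod} and~\ref{lem:tetra}.

For the converse, note that every blow-up of a graph with no isolated vertices that satisfies (A) and (B) is maximal \cfree{}. The graph $F_k^\ell$ is $k$-regular and satisfies (A), and for $k\ge2$ any two of its vertices lie on a $g$-cycle \cite[Proposition 2.2]{es}. So $F_k^\ell\in\GG$.

We have seen that the other graphs satisfy (A). In an admissible tetrahedron, (B) is clear for two vertices on a common face. For other pairs it follows from \eqref{eq:four}, since the two even lengths there have average $p+q$ or $p+r$. In an admissible $M_\ell(I)$, two vertices either lie in a common admissible tetrahedron, formed by $Z$ and two diagonal links, or are at distance at most two. So (B) holds here too.

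In type $(3,3,3)$, doubling each heavy vertex gives a $3$-regular graph on $6\ell-4$ vertices. In the other types, and in $M_\ell(I)$, every vertex is adjacent to one of the $2\ell-2$ heavy vertices. Replacing these by sets of a common large size makes the ratio of minimum degree to order tend to $\frac1{2\ell-2}$. Both ratios exceed $\frac1{2\ell-1}$.
\end{proof}

\section{Colourings and homomorphic images}\label{sec:cor}

In each of the following proofs we may add edges to $G$, and so assume that $G\in\GG$.

\begin{proof}[Proof of Corollary~\ref{cor:colour}]
Reducing $0,\ldots,N-1$ modulo $2\ell-1$ maps $F_k^\ell$ to $C_{2\ell-1}$. Consider $T(p,q,r)$ with $r\le p,q$, and put $m=g-r\ge\frac23g$. Let $(z_0\ldots z_{2m-1})$ be the cycle formed by the sides of lengths $p$ and $q$, and let $c$ be the largest odd integer not exceeding $m$. Sending $z_i$ to $i$ modulo $c$ maps this cycle to $C_c$. Antipodal vertices have equal images if $r$ is even and adjacent images if $r$ is odd, so the map extends to the other two sides. For $M_\ell$, use the same map with $m=g-3$, and send $z_i'$ to the image of $z_{i+m}$. An odd cycle maps to every shorter odd cycle. Since $\frac23g\ge6$ for $\ell\ge4$, and only the graphs $F_k^3$ occur for $\ell=3$, this gives all the required homomorphisms.

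Conversely, suppose that $T(p,q,r)$ maps to an odd cycle $C_c$. Orient the faces so that each side is traversed once in each direction. Their winding numbers around $C_c$ are odd and sum to zero, so two of them have the same sign. The sum of these two faces is a cycle of length at most $2(g-r)$ that winds at least twice. Hence
\begin{equation}\label{eq:wind}
c\le g-\min\{p,q,r\}.
\end{equation}
If $\ell\equiv4\pmod6$, then $T(g/3,g/3,g/3)$ is admissible, so the length $\frac23g$ is best possible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:andrasfai}]
Every admissible tetrahedron has a packing of weight $1/\theta_\ell$. For odd $\ell$, give weight $1$ to the heavy vertices. For even $\ell$, use the weights $\frac23$ and $\frac13$ from the proof of Proposition~\ref{prop:locate}. Copies of admissible tetrahedra are well-behaved, so $\delta(G)>\theta_\ell n$ excludes them, and $G$ is a blow-up of some $F_j^\ell$. Giving weight $1/j$ to one vertex of each class shows that
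\begin{equation}\label{eq:ratio}
\frac{\delta(G)}n\le\frac jN=\frac1{2\ell-1}+\frac{2\ell-3}{(2\ell-1)N},\qquad\text{where }N=(2\ell-1)(j-1)+2.
\end{equation}
The second degree condition therefore gives $j\le k-1$, and then $F_j^\ell$ is a subgraph of $F_{k-1}^\ell$.

For sharpness we use tetrahedra, as Ebsen and Schacht \cite{es} did. The graph $T(3,3,2\ell-5)$ is admissible for every $\ell\ge4$, and we have seen that it has blow-ups whose ratio of minimum degree to order equals or tends to $\theta_\ell$. By \eqref{eq:wind} it does not map to $C_{2\ell-1}$, so it maps to no $F_j^\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
A tetrahedron has $4\ell$ vertices, and $M_\ell$ has $6\ell-6$. If $G$ is a blow-up of $F_j^\ell$, then \eqref{eq:ratio} gives $N<1/\eps$.
\end{proof}

The order $1/\eps$ cannot be improved, because $F_j^\ell$ attains equality in \eqref{eq:ratio} and has no smaller \cfree{} homomorphic image \cite[Proposition 2.2]{es}.

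\section{Final remarks}

Theorem~\ref{thm:main} and the theorem of Brandt and Thomass\'e together describe the maximal graphs above the homomorphism threshold for every odd girth. The triangle-free case is the only one with infinitely many exceptional graphs, and the only one in which $4$-chromatic graphs occur. The case $\ell=3$ is the only one with no exceptional graphs.

Our proof says nothing about minimum degree at most $n/(2\ell-1)$, as several of the packings that we use have weight exactly $2\ell-1$. In particular, it does not determine the least minimum degree that forces $3$-colourability, which lies below the homomorphism threshold when $\ell$ is large \cite{bfmps}. Nor does it determine the homomorphism threshold of the single cycle $C_{2\ell-1}$, which Wang, Wang and Xu \cite{wwx} have recently shown to be smaller than $\frac1{2\ell-1}$ for $\ell\ge3$.

\begin{thebibliography}{9}

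\bibitem{aes} B.~Andr\'asfai, P.~Erd\H{o}s and V.~T.~S\'os, \emph{On the connection between chromatic number, maximal clique and minimal degree of a graph}, Discrete Math. \textbf{8} (1974), 205--218.

\bibitem{bfmps} J.~B\"ottcher, N.~Frankl, D.~Mergoni Cecchelli, O.~Parczyk and J.~Skokan, \emph{Graphs with large minimum degree and no short odd cycles are $3$-colourable}, arXiv:2302.01875.

\bibitem{bt} S.~Brandt and S.~Thomass\'e, \emph{Dense triangle-free graphs are four-colorable: a solution to the Erd\H{o}s--Simonovits problem}, preprint.

\bibitem{es} O.~Ebsen and M.~Schacht, \emph{Homomorphism thresholds for odd cycles}, Combinatorica \textbf{40} (2020), 39--62; arXiv:1712.07026.

\bibitem{ls} S.~Letzter and R.~Snyder, \emph{The homomorphism threshold of $\{C_3,C_5\}$-free graphs}, J. Graph Theory \textbf{90} (2019), 83--106; arXiv:1610.04932.

\bibitem{lw} X.~Lu and S.~Wang, \emph{On the structure of dense graphs with given odd girth}, arXiv:2607.04323.

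\bibitem{ms} S.~Messuti and M.~Schacht, \emph{On the structure of graphs with given odd girth and large minimum degree}, J. Graph Theory \textbf{80} (2015), 69--81; arXiv:1602.03904.

\bibitem{wwx} J.~Wang, S.~Wang and Z.~Xu, \emph{The homomorphism threshold of odd cycle $C_{2k-1}$ is below $\frac1{2k-1}$}, arXiv:2609.20237.

\end{thebibliography}

\end{document}
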